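\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Gfrak}{\mathfrak{G}}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\up}{\mathbin{\uparrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
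\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill $\blacksquare$\par}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Testing algebraic universality with a single monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally presentable category in which every monoid is an endomorphism monoid fully embeds every category of universal algebras, unless there is a proper class of almost strongly compact cardinals. In particular, under the customary assumption that the measurable cardinals form a set, a variety that represents every monoid contains every concrete category as a full subcategory. Moreover, it suffices to represent one fixed monoid. For classes of structures axiomatised by a set of implications, we show that a countable monoid can serve as such a test if, and only if, there is no $\omega_1$-strongly compact cardinal. Finally, we answer a question of Eleftheriadis on an analogue of Morley's theorem: the universality of a variety transfers upwards between uncountable cardinals, but not downwards.
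\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to decide which groups, monoids, or categories can be realised by the homomorphisms between structures of a given kind. The answers found by the Prague school, collected in \cite{PT}, are arranged on a scale. A category is \emph{monoid-universal} if every monoid is the endomorphism monoid of one of its objects. It is \emph{algebraically universal} if it fully embeds every category of universal algebras, and \emph{universal} if it fully embeds every concrete category. Each of these properties implies the previous one. By work of Hedrl\'in, Ku\v{c}era and Pultr, the last two are equivalent precisely under the axiom
\begin{equation*}\tag{M}
\text{the measurable cardinals form a set.}
\end{equation*}

The first two are not equivalent in general. Rosick\'y \cite{R77} constructed a complete and cocomplete category that represents every monoid but not every small category. Among finite graphs, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} showed that a class of bounded expansion may represent all finite monoids, whereas algebraic universality requires somewhere density. Eleftheriadis \cite{E1} extended the latter result to relational structures of unbounded size, and remarked in \cite{E2} that the examples separating the levels of the scale are not always natural. To our knowledge, it was not known whether a \emph{variety} can be monoid-universal without being algebraically universal. Koubek and Sichler \cite{KS} showed that this does not happen for varieties of semigroups, by classifying the universal ones.

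General criteria for universality have been sought in the form of \emph{test categories}: small categories whose presence as a full subcategory forces algebraic universality. Sichler \cite{S} found one for varieties of unary algebras, and Rosick\'y \cite{R74,R75} developed a general method for extending full embeddings from small subcategories. Assuming (M), he obtained a category with two objects that tests all complete well-powered categories. His example in \cite{R77} shows that one object is not enough in that generality.

We prove that one object is enough for locally presentable categories. These include all varieties and quasivarieties, all universal Horn classes of relational structures, and all Grothendieck toposes. We say that a monoid $M$ \emph{tests} a collection of categories if every category in the collection having an object with endomorphism monoid $M$ is algebraically universal.

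\begin{theorem}\label{th:main}
Suppose that the almost strongly compact cardinals do not form a proper class. Then every monoid-universal locally presentable category is algebraically universal. Moreover, for each regular cardinal $\lambda$ there is a single monoid that tests all locally $\lambda$-presentable categories.
\end{theorem}

The hypothesis follows from (M). Under (M), all three levels of the scale therefore coincide for locally presentable categories (Corollary~\ref{cor:universal}). Our second result identifies exactly when a test monoid exists. By a \emph{Horn class} we mean a class of structures in a finitary language that is axiomatised by a set of possibly infinitary implications.

\begin{theorem}\label{th:exact}
For every infinite cardinal $\delta$ there is a monoid $M_\delta$ of size at most $\delta$ such that the following are equivalent:
\begin{enumerate}
\item there is no $\delta^+$-strongly compact cardinal;
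\item $M_\delta$ tests all Horn classes;
\item some monoid of size at most $\delta$ tests all Horn classes.
\end{enumerate}
\end{theorem}

The monoid $M_\delta$ is explicit, and no finite monoid tests even the quasivarieties. The proof also gives a criterion that needs no assumption beyond $\ZFC$: a variety of countable type is algebraically universal as soon as the countable monoid $M_\omega$ is the endomorphism monoid of one of its algebras of size below every measurable cardinal (Corollary~\ref{cor:countable}). We do not know whether the first assertion of Theorem~\ref{th:main} holds without any hypothesis.

Lastly, we address the effect of cardinality. A category of structures is \emph{$\kappa$-universal} if the graphs of size $<\kappa$ embed fully into its objects of size $<\kappa$. By analogy with Morley's theorem, Eleftheriadis \cite[Questions 9.2 and 9.3]{E1} asked whether a variety of countable type, or an elementary class in a countable relational language, that is $\kappa$-universal for one uncountable $\kappa$ must be so for all uncountable $\kappa$. Both answers are negative, although for varieties half of the statement is true.

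\begin{theorem}\label{th:morley}
If a quasivariety of countable type is $\kappa$-universal for an uncountable $\kappa$, then it is $\lambda$-universal for all $\lambda\geq\kappa$. However, there is a variety of finite type that is $\kappa$-universal if, and only if, $\kappa\geq\aleph_2$.
\end{theorem}

The difficulty in working with a single monoid $\End(A)$ is that it describes only the retracts of $A$, and these all map into one another. An algebraically universal category must instead contain many objects with no morphisms between them. We first extend the retracts of $A$ to a copy of the category of all structures that map to a fixed template. This step follows the codensity method of Isbell \cite{I} and Rosick\'y \cite{R74,R75}, and it still yields only objects that map to $A$. The new step is to take colimits so highly directed that every morphism from $A$ factors through one of their stages. This reaches all structures whose \emph{small} substructures map to the template. When compactness fails, some of them do not map to the template globally, and this suffices to encode all graphs.

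Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:real} gives two general lemmas for building full embeddings. The monoid $M_\delta$ is constructed in Section~\ref{sec:monoid}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:local}. Sections~\ref{sec:nec} and \ref{sec:transfer} contain the proofs of Theorems~\ref{th:exact} and \ref{th:morley} respectively.

\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$, and regard limits, colimits and factorisations as chosen once and for all. Categories of structures have all homomorphisms as morphisms. A \emph{full embedding} is a fully faithful functor. A category \emph{represents} a monoid $M$ if $\End(A)\cong M$ for one of its objects $A$, and $A$ is \emph{rigid} if $\End(A)$ is trivial.

\subsection{Algebraically universal categories}

A \emph{graph} is a set with a binary relation, and $\Gra$ is the category of graphs. We use the following results, all of which can be found in \cite{PT}; see \cite{VPH} for (ii) and \cite{HP} for (iii).

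\begin{fact}\label{fact:prague}
\leavevmode
\begin{enumerate}[(i)]
\item A category is algebraically universal if, and only if, it fully embeds $\Gra$, and it suffices to embed the non-empty graphs. Such a category fully embeds every small category.
\item Every set carries a rigid binary relation.
\item There is a full embedding of $\Gra$ into the non-empty algebras with two unary operations that sends each graph $G$ to an algebra of size at most $|G|+\aleph_0$.
\item $\Gra$ is universal if, and only if, \textup{(M)} holds.
\end{enumerate}
\end{fact}

Note that $\Gra$ has infinitely many non-isomorphic finite rigid objects, for instance the directed paths.

\subsection{Locally presentable categories}

We refer to \cite{AR} for this subsection. For a regular cardinal $\theta$, an object $A$ is \emph{$\theta$-presentable} if $\Hom(A,-)$ preserves $\theta$-directed colimits. Retracts of $\theta$-presentable objects are $\theta$-presentable. A category is \emph{locally $\lambda$-presentable} if it is cocomplete and has a set of $\lambda$-presentable objects of which every object is a $\lambda$-directed colimit. It is \emph{locally presentable} if this holds for some $\lambda$.

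\begin{fact}[{\cite[Chapter 1]{AR}}]\label{fact:lp}
A locally $\lambda$-presentable category is complete and has \textup{(}strong epi, mono\textup{)}-factorisations. Each of its objects is $\theta$-presentable for all sufficiently large regular $\theta$. The morphism from the colimit of a $\lambda$-directed diagram of subobjects of $B$ to $B$ is monic.
\end{fact}

Let $\Lcal$ be a language with finitary function and relation symbols. An \emph{implication} is a sentence $\forall \bar x\,(\bigwedge_{i\in I}\varphi_i\to\psi)$ in which $\psi$ and the $\varphi_i$ are atomic, and $I$ and $\bar x$ may be infinite. A \emph{Horn class} is the class of models of a set of implications, and it is a \emph{quasivariety} if the implications are finite.

Horn classes are closed under substructures, have free objects, and are locally presentable. If $\theta$ is an uncountable regular cardinal exceeding $|\Lcal|$ and the number of variables and premises in each axiom, then $\theta$-directed colimits are computed as for arbitrary structures, and members of size $<\theta$ are $\theta$-presentable.

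An element of an algebra depends on only finitely many generators. The next definition isolates this property.

\begin{definition}
A locally presentable category has \emph{$\lambda$-small supports} if it has a class $\Qcal$ of objects with the following properties.
\begin{enumerate}[(S1)]
\item If $f\neq g$ are parallel morphisms, then $fx\neq gx$ for some morphism $x$ with domain in $\Qcal$.
\item Let $\coprod_{i\in I}B_i\to B$ be a strong epimorphism with components $b_i$, and let $x:Q\to B$ with $Q\in\Qcal$. Then there is $J\subseteq I$ with $|J|<\lambda$ such that, for all parallel $f,g$ with domain $B$, if $fb_i=gb_i$ for all $i\in J$ then $fx=gx$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:supports}
Locally $\lambda$-presentable categories have $\lambda$-small supports, and Horn classes have $\omega$-small supports.
\end{lemma}

\begin{proof}
In the first case let $\Qcal$ consist of the $\lambda$-presentable objects, so that (S1) holds. For $J\subseteq I$ of size $<\lambda$, let $B_J\to B$ be the monic part of the factorisation of $\coprod_{i\in J}B_i\to B$. By Fact~\ref{fact:lp}, the morphism $\operatorname{colim}_J B_J\to B$ is monic. A strong epimorphism factors through it, so it is an isomorphism. Hence $x$ factors through some $B_J$. This $J$ satisfies (S2), because $\coprod_{i\in J}B_i\to B_J$ is epic.

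In a Horn class let $\Qcal$ consist of the free object on one generator, so that morphisms $x:Q\to B$ are the elements of $B$. The substructure generated by the images of the $b_i$ is a subobject through which the strong epimorphism factors, so it is all of $B$. Thus $x$ is the value of a term at finitely many elements of these images.
\end{proof}

\subsection{Large cardinals}

All filters are proper. Let $\delta$ be infinite. A filter is a $\delta^+$-complete ultrafilter if, and only if, it contains a part of every partition of its base set into at most $\delta$ parts. If such an ultrafilter is non-principal and contains a set $W$, then its completeness is a measurable cardinal $\mu$ with $\delta<\mu\leq|W|$.

Following \cite{BM}, for uncountable $\nu\leq\kappa$ we call $\kappa$ \emph{$\nu$-strongly compact} if every $\kappa$-complete filter extends to a $\nu$-complete ultrafilter. Every cardinal above such a $\kappa$ is also $\nu$-strongly compact. If a regular cardinal $\theta$ is $\delta^+$-strongly compact, then extending the filter of co-bounded subsets of $\theta$ gives a measurable $\mu$ with $\delta<\mu\leq\theta$.

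A cardinal $\kappa>\omega_1$ is \emph{almost strongly compact} if it is $\nu$-strongly compact for all uncountable $\nu<\kappa$. Suppose that a $\delta^+$-strongly compact cardinal exists for every $\delta$. Then each uncountable closure point of the function sending $\delta$ to the least one is almost strongly compact. Hence the hypothesis of Theorem~\ref{th:main} implies that for some $\delta$, and so for all larger $\delta$, there is no $\delta^+$-strongly compact cardinal.

\section{Realisations}\label{sec:real}

In this section we consider a language consisting of relation symbols and constants, and a structure $P$ in which every element is named by exactly one constant. We write $\Str_P$ for the category of structures that admit a homomorphism from $P$. For example, if the language is a single binary relation symbol and $P$ is empty, then $\Str_P=\Gra$.

Let $X_\bullet$ be $P$ together with one new element, lying in no tuple. For an $n$-ary relation symbol $R$, let $X_R$ be $P$ together with $n$ new elements that form one new $R$-tuple. We call these structures the \emph{generators}, and write $\Gfrak$ for the full subcategory that they span. For $Z\in\Str_P$, homomorphisms $X_R\to Z$ correspond to tuples in $R^Z$, and homomorphisms $X_\bullet\to Z$ correspond to elements of $Z$. We write $e_z:X_\bullet\to Z$ for the homomorphism corresponding to $z$.

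\begin{definition}
Let $F:\Gfrak\to\Cfrak$ be a functor and $\Dfrak$ a full subcategory of $\Str_P$. An \emph{$F$-realisation} of $\Dfrak$ is a functor $\Phi:\Dfrak\to\Cfrak$ together with maps
\[\Hom(X,Z)\to\Hom(FX,\Phi Z),\qquad e\mapsto\overline e\qquad(X\in\Gfrak,\ Z\in\Dfrak)\]
such that:
\begin{enumerate}[(R1)]
\item $\overline{geu}=\Phi(g)\,\overline e\,F(u)$ for all composable $u$ in $\Gfrak$ and $g$ in $\Dfrak$;
\item each of these maps is a bijection;
\item for each $Z$, the morphisms $\overline e$ with codomain $\Phi Z$ are jointly epic.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:full}
Every $F$-realisation is a full embedding.
\end{lemma}

\begin{proof}
Faithfulness follows from (R2) and $\Phi(g)\overline{e_z}=\overline{e_{g(z)}}$. For fullness, let $k:\Phi Z\to\Phi Z'$. By (R2), for each $e:X\to Z$ with $X\in\Gfrak$ there is a unique $e^k:X\to Z'$ with $k\overline e=\overline{e^k}$. By (R1), $(eu)^k=e^ku$ for $u$ in $\Gfrak$.

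Define a map $g:Z\to Z'$ by $(e_z)^k=e_{g(z)}$. Taking $u=e_x$ for $x\in X$ gives $g(e(x))=e^k(x)$. Thus $ge=e^k$ is a homomorphism for every $e$, and so $g$ preserves constants and relations. Finally, $k\overline e=\overline{ge}=\Phi(g)\overline e$ for every $e$, and (R3) gives $k=\Phi(g)$.
\end{proof}

We say that $Z\in\Str_P$ is \emph{$\theta$-locally in $\Dfrak$} if all its substructures of size $<\theta$ are in $\Dfrak$. Substructures are always induced and contain the constants.

\begin{lemma}\label{lem:colimit}
Let $\Cfrak$ be cocomplete, and let $\theta>|P|$ be an uncountable regular cardinal such that $FX$ is $\theta$-presentable for every generator $X$. If $\Dfrak$ has an $F$-realisation $\Phi$, then the structures that are $\theta$-locally in $\Dfrak$ have an $F$-realisation $\Psi$, given by
\[\Psi Z=\operatorname{colim}\,\{\Phi Z_0: Z_0\subseteq Z,\ |Z_0|<\theta\}.\]
\end{lemma}

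\begin{proof}
The diagram is $\theta$-directed. A homomorphism $g:Z\to Z'$ restricts to homomorphisms $Z_0\to g[Z_0]$, and their images under $\Phi$ induce a morphism $\Psi(g)$. This makes $\Psi$ a functor. For a generator $X$ we have bijections
\[\Hom(X,Z)\cong\operatorname{colim}\Hom(X,Z_0)\cong\operatorname{colim}\Hom(FX,\Phi Z_0)\cong\Hom(FX,\Psi Z),\]
by $|X|<\theta$, by (R2) for $\Phi$, and by presentability respectively. They are natural in $X$ and $Z$, which gives (R1) and (R2). Condition (R3) follows from (R3) for $\Phi$, since a colimit cocone is jointly epic.
\end{proof}

\section{The test monoid}\label{sec:monoid}

Fix an infinite cardinal $\delta$. In this section and the next, the language has a constant for each $\alpha<\delta$, a $4$-ary relation symbol $T$, and binary relation symbols $N$ and $E$. The structure $P$ has domain $\delta$, each element is named by its own constant, and
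\[T^P=\{(x,y,z,w): x\neq y\text{ or }z\neq w\},\qquad N^P=E^P=\delta\times\delta.\]

A \emph{colouring} of $Z\in\Str_P$ is a homomorphism $Z\to P$, and $Z$ is \emph{colourable} if it has one. In a colourable structure the constants form an induced copy of $P$, which we identify with $P$. The generators are colourable, because each relation of $P$ is non-empty.

We next define a small family of structures that detects elements and tuples. Let $D$ have domain $P\sqcup P'$, where $P'=\{\alpha':\alpha<\delta\}$, with the constants interpreted in $P$ and with all relations full. For a relation symbol $R$ and a tuple $\bar d\in R^D\setminus R^P$, let $D_{R,\bar d}$ be obtained from $D$ by deleting $\bar d$ from $R$.

The \emph{cogenerators} form the smallest set of structures that contains $P$ and is closed under binary products, under $Y\mapsto Y\times D$, and under all the operations $Y\mapsto Y\times D_{R,\bar d}$. There are $\delta$ cogenerators, each of size $\delta$. Each is colourable by a projection. A \emph{probe} of $Z$ is a homomorphism from $Z$ to a cogenerator.

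\begin{lemma}\label{lem:probes}
Let $Z$ be colourable.
\begin{enumerate}[(i)]
\item For every partition of $Z$ into at most $\delta$ parts, there is a probe each of whose fibres is contained in a part. In particular, probes separate the elements of $Z$.
\item If $\bar z\notin R^Z$, then there is a probe $q:Z\to Y$ with $q(\bar z)\notin R^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a colouring $c$. Any map $f:Z\to D$ that is the identity on $P$ is a homomorphism. For (i), label the parts by distinct elements of $P'$, let $f$ send each element of $Z\setminus P$ to the label of its part, and take $q=(c,f)$.

For (ii), let $f$ send the distinct entries of $\bar z$ outside $P$ to distinct elements of $P'\setminus\{0'\}$, and all remaining elements of $Z\setminus P$ to $0'$. Then $\bar z$ is the only tuple sent to $\bar d=f(\bar z)$. Moreover $\bar d\notin R^P$, since otherwise $\bar z=\bar d\in R^Z$. So $f$ is a homomorphism to $D_{R,\bar d}$, and we take $q=(c,f)$.
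\end{proof}

For a cogenerator $Y$, let $a_Y:Y\to Y\times D$ send $y$ to $(y,y)$ if $y\in P$, and to $(y,0')$ otherwise. For $y_0\in Y\setminus P$, let $b_{Y,y_0}$ agree with $a_Y$ except that it sends $y_0$ to $(y_0,1')$. Both are homomorphisms. Let $\Ocal$ be the set of all generators and cogenerators. We call the following homomorphisms between members of $\Ocal$ \emph{distinguished}:
\begin{itemize}
\item the identities, and all homomorphisms whose domain is a generator;
\item the two projections from $Y\times Y'$, for cogenerators $Y,Y'$;
\item the maps $a_Y$ and $b_{Y,y_0}$.
\end{itemize}
There are $\delta$ of these.

Let $K$ be the union of copies of the members of $\Ocal$ that are disjoint outside their common part $P$, and let $i_Y:Y\to K$ be the inclusions. Fix a colouring of each member of $\Ocal$. Let $r_Y:K\to Y$ be the identity on $Y$, and be given by the fixed colourings on the other members. Then $r_Y$ is a homomorphism and $r_Yi_Y=\id_Y$.

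\begin{definition}
$M_\delta$ is the submonoid of $\End(K)$ generated by the maps $i_{Y'}fr_Y$, where $f:Y\to Y'$ is distinguished.
\end{definition}

Clearly $|M_\delta|\leq\delta$. Let $\Sfrak$ be the category whose set of objects is $\Ocal$, and whose morphisms $Y\to Y'$ are the homomorphisms $f$ with $i_{Y'}fr_Y\in M_\delta$. It contains all distinguished maps, and in particular it contains $\Gfrak$.

\begin{lemma}\label{lem:split}
Let $A$ be an object of a complete category $\Cfrak$ with $\End(A)\cong M_\delta$. Then there is a full embedding $F:\Sfrak\to\Cfrak$ whose values are retracts of $A$.
\end{lemma}

\begin{proof}
Write $m\mapsto m^A$ for the isomorphism $M_\delta\to\End(A)$. Split each idempotent $(i_Yr_Y)^A$ as $\iota_Y\rho_Y$, with $\iota_Y:FY\to A$ and $\rho_Y\iota_Y=\id$. Put $F(f)=\rho_{Y'}(i_{Y'}fr_Y)^A\iota_Y$. This is a functor, and it is faithful because $\iota_{Y'}F(f)\rho_Y=(i_{Y'}fr_Y)^A$.

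Given $h:FY\to FY'$, write $\iota_{Y'}h\rho_Y=m^A$. Then $m=i_{Y'}r_{Y'}\,m\,i_Yr_Y$. Hence $f=r_{Y'}mi_Y$ is a morphism of $\Sfrak$, and $F(f)=h$.
\end{proof}

The next proposition extends this embedding from a set of structures to a proper class. We also write $F$ for its restriction to $\Gfrak$.

\begin{proposition}\label{prop:colourable}
Let $\Cfrak$ be a locally presentable category with $\lambda$-small supports, and suppose that no measurable cardinal $\mu$ satisfies $\delta<\mu<\lambda$. If $F:\Sfrak\to\Cfrak$ is a full embedding, then the colourable structures have an $F$-realisation.
\end{proposition}

\begin{proof}
Let $Z$ be colourable. Below, $e$ ranges over the homomorphisms from generators to $Z$, and $q$ over the probes of $Z$. Every composite $qe$ is distinguished, so the $F(qe)$ are the components of a morphism from a coproduct to a product. We factor it as a strong epimorphism followed by a monomorphism:
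\[\coprod_{e:X\to Z}FX\longrightarrow\Phi Z\longrightarrow\prod_{q:Z\to Y}FY.\]
Write $\overline e:FX\to\Phi Z$ and $\pi_q:\Phi Z\to FY$ for the components of the two factors. The $\overline e$ are jointly epic, the $\pi_q$ are jointly monic, and
\begin{equation}\label{eq:pi}
\pi_q\,\overline e=F(qe).
\end{equation}

A homomorphism $g:Z\to Z'$ of colourable structures induces a morphism of the coproducts by $e\mapsto ge$, and a morphism of the products by $q'\mapsto q'g$. The resulting square commutes. The diagonal property of the factorisation thus gives a unique $\Phi(g)$ with $\Phi(g)\overline e=\overline{ge}$ for all $e$, and uniqueness makes $\Phi$ a functor. Composing with each $\pi_q$ shows that $\overline{eu}=\overline eF(u)$ for $u$ in $\Gfrak$. So (R1) and (R3) hold. The map $e\mapsto\overline e$ is injective by \eqref{eq:pi}, since probes separate elements and $F$ is faithful. It remains to prove that it is surjective.

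First let $h:FX_\bullet\to\Phi Z$. As $F$ is a full embedding, for each probe $q:Z\to Y$ there is a unique $\xi(q)\in Y$ with $\pi_qh=F(e_{\xi(q)})$. If $s:Y\to Y'$ is a distinguished map between cogenerators, then $F(s)\pi_q=\pi_{sq}$, because by \eqref{eq:pi} the two sides agree on every $\overline e$. Therefore
\begin{equation}\label{eq:nat}
\xi(sq)=s(\xi(q)).
\end{equation}
Put $S_q=q^{-1}(\xi(q))\subseteq Z$.

\begin{claim}
The sets $S_q$ generate a $\delta^+$-complete ultrafilter $\Ucal$ on $Z$.
\end{claim}

\begin{claimproof}
Suppose that $S_q$ is empty for some $q:Z\to Y$, and let $y=\xi(q)$. Then $y$ is outside the image of $q$, so it is not a constant, and $a_Yq=b_{Y,y}q$. By \eqref{eq:nat} we get $a_Y(y)=b_{Y,y}(y)$, which is false. So each $S_q$ is non-empty.

Applying \eqref{eq:nat} to the projections gives $\xi((q,q'))=(\xi(q),\xi(q'))$, and hence $S_{(q,q')}=S_q\cap S_{q'}$. Thus the $S_q$ generate a filter. By Lemma~\ref{lem:probes}(i), this filter contains a part of every partition into at most $\delta$ parts.
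\end{claimproof}

\begin{claim}
$\Ucal$ is principal.
\end{claim}

\begin{claimproof}
Fix a colouring $c$, let $\alpha=\xi(c)$, and consider the elements $y_0=(\alpha,0')$ and $y_1=(\alpha,1')$ of $P\times D$. By faithfulness and (S1), there is $x:Q\to FX_\bullet$ with $Q\in\Qcal$ and
\[F(e_{y_0})x\neq F(e_{y_1})x.\]
Apply (S2) to $hx$ and the strong epimorphism defining $\Phi Z$. This gives a set $J$ of fewer than $\lambda$ homomorphisms from generators to $Z$. Let $W$ be the union of $P$ and their images, so that $|W\setminus P|<\lambda$.

For $j\in\{0,1\}$, define $f_j:Z\to D$ to be the identity on $P$, to take the value $0'$ on $W\setminus P$, and to take the value $j'$ on $Z\setminus W$. The probes $q_j=(c,f_j)$ agree on $W$. So $\pi_{q_0}\overline e=\pi_{q_1}\overline e$ for $e\in J$, and hence $\pi_{q_0}hx=\pi_{q_1}hx$.

If $Z\setminus W\in\Ucal$, then evaluating at an element of $(Z\setminus W)\cap S_c\cap S_{q_0}\cap S_{q_1}$ gives $\xi(q_j)=y_j$ for both $j$. This contradicts the choice of $x$. Therefore $W\in\Ucal$, and $\Ucal$ contains either $P$ or $W\setminus P$. If $\Ucal$ were non-principal, its completeness would be a measurable $\mu>\delta$ with $\mu\leq|P|=\delta$ or $\mu<\lambda$. Neither is possible.
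\end{claimproof}

Let $\Ucal$ be principal at $z$. Then $\xi(q)=q(z)$ for every probe $q$. Hence $\pi_qh=\pi_q\overline{e_z}$ for all $q$, and so $h=\overline{e_z}$.

Now let $h:FX_R\to\Phi Z$, and let $v_1,\dots,v_n$ be the new elements of $X_R$. By the previous case, $hF(e_{v_i})=\overline{e_{z_i}}$ for some $z_i\in Z$. For each probe $q:Z\to Y$ we have $\pi_qh=F(t_q)$ for a homomorphism $t_q:X_R\to Y$. Composing with $F(e_{v_i})$ gives $t_q(v_i)=q(z_i)$. Thus $q(\bar z)\in R^Y$ for every probe, and Lemma~\ref{lem:probes}(ii) yields $\bar z\in R^Z$. Let $e:X_R\to Z$ correspond to $\bar z$. Then $qe=t_q$ for all $q$, and so $h=\overline e$.
\end{proof}

\section{Locally colourable structures}\label{sec:local}

The colourable structures are far from algebraically universal, since they all retract onto $P$. We call a structure \emph{$\theta$-locally colourable} if all its substructures of size $<\theta$ are colourable. These behave very differently when compactness fails at $\theta$. The obstruction that we use is analogous to the reduced powers used in the study of radicals of abelian groups \cite{EA,BM}.

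\begin{proposition}\label{prop:local}
Let $\theta>\delta$ be a regular cardinal that is not $\delta^+$-strongly compact. Then the category of $\theta$-locally colourable structures is algebraically universal.
\end{proposition}

\begin{proof}
Fix a $\theta$-complete filter $\Fcal$ on a set $I$ that does not extend to a $\delta^+$-complete ultrafilter. Call a subset of $I$ \emph{null} if its complement is in $\Fcal$. Let $\Gamma$ be the set of all functions $I\to\delta$, and fix a rigid binary relation $\varrho$ on $\Gamma$.

For a non-empty graph $G$, let $Z(G)$ be the structure on $P\sqcup\Gamma\sqcup G$ with the constants interpreted in $P$, and with
\begin{align*}
T&=T^P\cup\{(f,\alpha,g,\beta)\in\Gamma\times P\times\Gamma\times P: f^{-1}(\alpha)\cap g^{-1}(\beta)\text{ is null}\},\\
N&=N^P\cup(\Gamma\times G),\\
E&=E^P\cup\varrho\cup E(G).
\end{align*}

\begin{claim}
$Z(G)$ is $\theta$-locally colourable.
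\end{claim}

\begin{claimproof}
A substructure of size $<\theta$ contains fewer than $\theta$ of the new $T$-tuples $(f,\alpha,g,\beta)$. By $\theta$-completeness, some $i\in I$ lies in none of the corresponding null sets. Fix $P$ pointwise, send $f\in\Gamma$ to $f(i)$, and send the vertices of $G$ to $0$. This preserves $T$ by the choice of $i$. It preserves $N$ and $E$ because these are full in $P$.
\end{claimproof}

\begin{claim}\label{claim:nocolour}
No map $k:P\cup\Gamma\to P$ that fixes $P$ pointwise preserves $T$.
\end{claim}

\begin{claimproof}
Suppose that $k$ does, and let $B_f=f^{-1}(k(f))$ for $f\in\Gamma$. If $B_f\cap B_g$ were null, then $(f,k(f),g,k(g))$ would be a $T$-tuple. Its image $(k(f),k(f),k(g),k(g))$ is not in $T^P$. So no set $B_f\cap B_g$ is null, and in particular none is empty.

Given $f$ and $g$, choose $l\in\Gamma$ whose fibres are the intersections of a fibre of $f$ with a fibre of $g$. As $B_l$ meets both $B_f$ and $B_g$, it equals $B_f\cap B_g$. Thus the sets $B_f$ generate a filter with no null members. Every partition of $I$ into at most $\delta$ parts consists of the fibres of some $f$, and so has a part in this filter. The filter is therefore a $\delta^+$-complete ultrafilter extending $\Fcal$, a contradiction.
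\end{claimproof}

A graph homomorphism $G\to H$ extends, by the identity on $P\cup\Gamma$, to a homomorphism $Z(G)\to Z(H)$. This defines a faithful functor, and we show that it is full.

Let $k:Z(G)\to Z(H)$ be a homomorphism, which necessarily fixes $P$. The set $\Gamma\cup G$ is connected under $N$, and no $N$-tuple of $Z(H)$ joins $P$ to its complement. So $k$ maps $\Gamma\cup G$ either into $P$ or into $\Gamma\cup H$. Claim~\ref{claim:nocolour} excludes the first case. In the second, preservation of $N$ forces $k[\Gamma]\subseteq\Gamma$ and $k[G]\subseteq H$. Preservation of $E$ then shows that $k$ is the identity on $\Gamma$, by the rigidity of $\varrho$, and a graph homomorphism on $G$. The result follows from Fact~\ref{fact:prague}(i).
\end{proof}

Combining the two propositions gives the following statement of $\ZFC$, from which all our results on test monoids are derived.

\begin{theorem}\label{th:zfc}
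Let $\Cfrak$ be a locally presentable category with $\lambda$-small supports, and let $\delta$ be an infinite cardinal such that no measurable $\mu$ satisfies $\delta<\mu<\lambda$. Let $\theta>\delta$ be a regular cardinal that is not $\delta^+$-strongly compact. If $\Cfrak$ has a $\theta$-presentable object $A$ with $\End(A)\cong M_\delta$, then $\Cfrak$ is algebraically universal.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:split} gives a full embedding $F:\Sfrak\to\Cfrak$ whose values are retracts of $A$, and so are $\theta$-presentable. By Proposition~\ref{prop:colourable}, the colourable structures have an $F$-realisation. By Lemma~\ref{lem:colimit}, so do the $\theta$-locally colourable structures. This realisation is a full embedding by Lemma~\ref{lem:full}, and its domain is algebraically universal by Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
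Given $\lambda$, choose $\delta\geq\lambda$ such that there is no $\delta^+$-strongly compact cardinal. Let $\Cfrak$ be locally $\lambda$-presentable, with an object $A$ such that $\End(A)\cong M_\delta$. Then $\Cfrak$ has $\lambda$-small supports by Lemma~\ref{lem:supports}, and $A$ is $\theta$-presentable for some regular $\theta>\delta$. Theorem~\ref{th:zfc} applies. So $M_\delta$ tests all locally $\lambda$-presentable categories, and the first assertion follows as $\lambda$ was arbitrary.
\end{proof}

Under (M), the monoid need not depend on $\lambda$.

\begin{corollary}\label{cor:universal}
Suppose that there is no measurable cardinal above the infinite cardinal $\delta$. The following are equivalent for a locally presentable category $\Cfrak$:
\begin{enumerate}
\item $\Cfrak$ represents $M_\delta$;
\item $\Cfrak$ is monoid-universal;
\item $\Cfrak$ is algebraically universal;
\item $\Cfrak$ is universal.
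\end{enumerate}
\end{corollary}

\begin{proof}
There is no $\delta^+$-strongly compact cardinal, and the condition on measurable cardinals in Theorem~\ref{th:zfc} holds for every $\lambda$. So (1) implies (3). Fact~\ref{fact:prague}(iv) shows that (3) implies (4), and clearly (4) implies (2) and (2) implies (1).
\end{proof}

Every locally presentable category embeds fully into $\Gra$ \cite[Theorem 2.65]{AR}, so none is universal if (M) fails. We therefore have an unconditional characterisation: \emph{a locally presentable category is universal if, and only if, it is monoid-universal and \textup{(M)} holds}.

For countable languages, the countable monoid $M_\omega$ often remains a test in the presence of very large cardinals.

\begin{corollary}\label{cor:countable}
Let $\Vcal$ be a quasivariety of countable type, with a member $A$ such that $\End(A)\cong M_\omega$. Then $\Vcal$ is algebraically universal in each of the following cases:
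\begin{enumerate}[(i)]
\item there is no measurable cardinal $\mu\leq|A|$;
\item there is no $\omega_1$-strongly compact cardinal;
\item the least $\omega_1$-strongly compact cardinal is supercompact.
\end{enumerate}
\end{corollary}

\begin{proof}
The structure $A$ is $\theta$-presentable for $\theta=(|A|+\aleph_0)^+$. By Lemma~\ref{lem:supports} and Theorem~\ref{th:zfc}, it suffices that $\theta$ is not $\omega_1$-strongly compact. This is clear in case (ii). It holds in case (i) because the successor cardinal $\theta$ is not measurable either.

In case (iii), let $\kappa$ be the cardinal in question. The assertion that some model of the axioms of $\Vcal$ has endomorphism monoid isomorphic to $M_\omega$ is $\Sigma_2$, with parameters that may be taken in $V_\kappa$. Since $\kappa$ is supercompact, the assertion holds in $V_\kappa$ \cite[Proposition 22.3]{Kan}. As $V_\kappa$ contains all self-maps of its elements, we may choose $A\in V_\kappa$. Then $\theta<\kappa$.
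\end{proof}

Goldberg \cite[Section 4.3]{G} proved that the Ultrapower Axiom implies that (ii) or (iii) holds. Hence, under that axiom too, every monoid-universal variety of countable type is algebraically universal.

\section{Necessity of the large cardinal hypothesis}\label{sec:nec}

We now show that compactness rules out test monoids. We regard a monoid $M$ as a unary algebra, with an operation $x\mapsto xm$ for each $m\in M$. Its endomorphisms are the left multiplications, and so its endomorphism monoid is isomorphic to $M$.

\begin{proposition}\label{prop:notest}
Let $M$ be a monoid of size at most $\delta$. If there is a $\delta^+$-strongly compact cardinal, then some Horn class represents $M$ and is not algebraically universal. If $M$ is finite, then some quasivariety has these properties, without any assumption.
\end{proposition}

\begin{proof}
Let $\kappa$ be regular and $\delta^+$-strongly compact. Let $\Cfrak$ be the Horn class axiomatised by all implications that hold in $M$ and have fewer than $\kappa$ variables and premises. Then $M\in\Cfrak$.

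Let $B\in\Cfrak$ have two distinct elements $x,y$. The map $m\mapsto xm$ is a homomorphism $M\to B$. We claim that there is also a homomorphism $B\to M$. Let $I$ be the set of subalgebras of $B$ that contain $x,y$ and have size $<\kappa$. For $S\in I$, consider the implication whose premises are the operation tables of $S$ and whose conclusion is $x=y$. It fails in $B$, so it fails in $M$. This gives a homomorphism $h_S:S\to M$.

The sets $\{S\in I:b\in S\}$, for $b\in B$, generate a $\kappa$-complete filter. Extend it to a $\delta^+$-complete ultrafilter. Since $|M|\leq\delta$, for each $b\in B$ the value $h_S(b)$ is the same for almost all $S$. Sending $b$ to this value defines a homomorphism $B\to M$.

So any two members of $\Cfrak$ with more than one element map into each other. If both are rigid, they are isomorphic. Hence $\Cfrak$ has at most three rigid objects up to isomorphism, and it cannot fully embed $\Gra$. For finite $M$ the same argument applies with $\kappa=\omega$ and an arbitrary ultrafilter extending the filter.
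\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Horn classes have $\omega$-small supports, so (1) implies (2) by Theorem~\ref{th:zfc}. Trivially (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:notest}.
\end{proof}

In particular, a monoid that tests all Horn classes exists if, and only if, the hypothesis of Theorem~\ref{th:main} holds.

\section{Transfer between cardinals}\label{sec:transfer}

The upward half of Theorem~\ref{th:morley} is a second application of Section~\ref{sec:real}, now with $\Str_P=\Gra$. The generators are a single vertex and a single edge.

\begin{proposition}\label{prop:up}
A quasivariety $\Vcal$ of countable type that is $\kappa$-universal for an uncountable $\kappa$ is $\lambda$-universal for all $\lambda\geq\kappa$.
\end{proposition}

\begin{proof}
Let $F$ be a full embedding witnessing $\kappa$-universality. Choose an infinite $\mu<\kappa$ such that $|FX|\leq\mu$ for both generators $X$. For a graph $G$ with $|G|\leq\mu$, let $\Phi G$ be the substructure of $FG$ generated by the images of the maps $F(e)$, for $e:X\to G$. Let $\overline e$ be $F(e)$ with codomain $\Phi G$, and let $\Phi(g)$ be the restriction of $F(g)$. Since $F$ is a full embedding, this is an $F$-realisation of the graphs of size at most $\mu$.

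Lemma~\ref{lem:colimit} with $\theta=\mu^+$ gives an $F$-realisation $\Psi$ of $\Gra$, which is a full embedding by Lemma~\ref{lem:full}. The structure $\Psi G$ is generated by the images of the maps $\overline e$. So $|\Psi G|\leq|G|+\mu$, which is less than $\lambda$ whenever $|G|<\lambda$.
\end{proof}

For the counterexample we exploit the fact that a non-zero inverse system with surjective maps can have zero limit only if its index set is uncountable; such systems go back to Higman and Stone \cite{HS}.

It is convenient to use three sorts $S,W,B$, all required to be non-empty. Taking the product of the sorts gives an equivalence between such a many-sorted variety and the non-empty members of a one-sorted variety; see \cite{Barr}. The one-sorted algebras have a ternary operation that takes its three coordinates from its three arguments, and one operation for each many-sorted operation. The passage preserves finiteness of the type and the size of infinite algebras.

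The variety $\Vcal_0$ has the following operations:
\begin{itemize}
\item on $S$, binary operations $s|t$, $s\up t$ and $\chi(s,t)$, a unary operation $\nu$, and a constant $1$;
\item on $B$, two unary operations;
\item operations $p:W\to S$ and $\cdot\,:S\times W\to W$;
\item operations $d_S:W^2\times S^2\to S$ and $d_B:W^2\times B^2\to B$.
\end{itemize}
It is defined by the identities below, where $d$ stands for each of $d_S$ and $d_B$:
\begin{gather*}
s|s=s,\qquad (s|t)|u=s|(t|u)=(s|u)|t,\tag{A1}\\
(s\up t)|s=s,\qquad t|(s\up t)=t,\tag{A2}\\
s\cdot w=(s|p(w))\cdot w,\qquad s\cdot(t\cdot w)=t\cdot(s\cdot w),\tag{A3}\\
p(s\cdot w)=\nu(p(w)|s),\qquad \nu(p(w))=p(w),\tag{A4}\\
d(w,w,x,y)=x,\qquad d(w,s\cdot w,x,y)=y,\tag{A5}\\
d(s\cdot w,s\cdot w',x,y)=d(w,w',x,y).\tag{A6}
\end{gather*}

\begin{lemma}\label{lem:countable}
In a countable rigid member of $\Vcal_0$, every sort is a singleton.
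\end{lemma}

\begin{proof}
Enumerate $S$ as $(t_n)_{n\in\omega}$, allowing repetitions. Put $s_0=t_0$ and $s_{n+1}=s_n\up t_{n+1}$. Then $t_n|s_n=t_n$ and $s_{n+1}|s_n=s_n$. If $t|s_m=t$, then (A1) gives
\begin{align*}
t|s_{m+1}&=(t|s_m)|s_{m+1}=t|(s_{m+1}|s_m)=t|s_m=t,\\
s_{m+1}|t&=s_{m+1}|(t|s_m)=(s_{m+1}|s_m)|t=s_m|t.
\end{align*}
So for each $t\in S$ we have $t|s_m=t$ for all large $m$, and $s_m|t$ is eventually constant.

By (A3), for each $w\in W$ the sequence $s_m\cdot w$ is eventually constant. Call its eventual value $\varphi(w)$. The second identity in (A3) gives $\varphi(t\cdot w)=t\cdot\varphi(w)$. By (A4) we have $p(\varphi(w))=p(w)$, and by (A6) we have $d(\varphi(w),\varphi(w'),x,y)=d(w,w',x,y)$. Hence $\varphi$, together with the identity on $S$ and $B$, is an endomorphism.

By rigidity, $\varphi$ is the identity. So $s_m\cdot w=w$ for some $m$ and $w$, and (A5) shows that $S$ and $B$ are singletons. The unique element of $S$ acts on $W$ as $\varphi$, that is, trivially. Then every self-map of $W$ gives an endomorphism, and so $W$ is a singleton too.
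\end{proof}

\begin{lemma}\label{lem:aronszajn}
The non-empty algebras with two unary operations embed fully into $\Vcal_0$, by a functor that sends $B$ to an algebra of size $|B|+\aleph_1$.
\end{lemma}

\begin{proof}
Let $S$ be an Aronszajn tree in which every node has extensions on all higher levels \cite[Section II.5]{Kun}. Thus $S$ has non-empty countable levels $S_\alpha$ for $\alpha<\omega_1$, and no uncountable chain. Write $\hgt(s)$ for the level of $s$, and choose nodes $n_\alpha\in S_\alpha$.

Let $s|t$ be the restriction of $s$ to level $\min(\hgt(s),\hgt(t))$. Let $s\up t$ be a chosen extension of $s$ to level $\max(\hgt(s),\hgt(t))$, and let $\nu(s)=n_{\hgt(s)}$. Choose any node as the constant $1$. Define $\chi$ so that $\{(s,t):\chi(s,t)=1\}$ is a rigid relation on $S$.

We identify the elements of the vector space $\mathbb F_2[S_\alpha]$ with the finite subsets of $S_\alpha$. Restriction of nodes to a level $\beta\leq\alpha$ induces a linear map $r_\beta:\mathbb F_2[S_\alpha]\to\mathbb F_2[S_\beta]$. Let
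\[W=\{(\alpha,\gamma):\alpha<\omega_1,\ \gamma\in\mathbb F_2[S_\alpha]\},\qquad p(\alpha,\gamma)=n_\alpha,\]
\[s\cdot(\alpha,\gamma)=(\beta,\ r_\beta(\gamma)+r_\beta(s)),\quad\text{where }\beta=\min(\alpha,\hgt(s)).\]
The \emph{parity} of $(\alpha,\gamma)$ is the parity of $|\gamma|$. Each $r_\beta$ preserves parity, so each map $w\mapsto s\cdot w$ reverses it. Let $d(w,w',x,y)$ be $x$ if $w$ and $w'$ have the same parity, and $y$ otherwise.

For any non-empty algebra $B$ with two unary operations, these definitions satisfy (A1)--(A6), and give a member $H(B)$ of $\Vcal_0$. A homomorphism $B\to B'$ extends by the identity on $S$ and $W$ to a homomorphism $H(B)\to H(B')$. It remains to show that every homomorphism $h:H(B)\to H(B')$ is the identity on $S$ and $W$.

On $S$ this follows from the preservation of $1$ and $\chi$. As $h$ also preserves $p$, we have $h(\alpha,0)=(\alpha,\gamma_\alpha)$ for some $\gamma_\alpha$. For $\beta\leq\alpha$ and $s\in S_\beta$, we have $s\cdot(s\cdot(\alpha,\gamma))=(\beta,r_\beta(\gamma))$, and so $\gamma_\beta=r_\beta(\gamma_\alpha)$. The finite number $|\gamma_\alpha|$ is therefore non-decreasing in $\alpha$, and hence constant from some $\alpha_0<\omega_1$ onwards.

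For $\alpha_0\leq\beta\leq\alpha$, restriction is then a bijection $\gamma_\alpha\to\gamma_\beta$. If $\gamma_{\alpha_0}$ had an element, its unique extensions in the sets $\gamma_\alpha$ would form an uncountable chain. So $\gamma_\alpha=0$ for all large $\alpha$, and thus for all $\alpha$. Finally, $(\alpha,\gamma)$ is obtained from $(\alpha,0)$ by acting with the nodes in $\gamma$. Hence $h$ is the identity on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morley}]
The first assertion is Proposition~\ref{prop:up}. By Lemma~\ref{lem:aronszajn} and Fact~\ref{fact:prague}(iii), the one-sorted form of $\Vcal_0$ is $\kappa$-universal for every $\kappa\geq\aleph_2$. By Lemma~\ref{lem:countable} it has no countable rigid algebra with more than one element, so it is not $\kappa$-universal for $\kappa\leq\aleph_1$.
\end{proof}

Replacing operations by their graphs does not change the homomorphisms. So the same example also answers the relational form of the question, \cite[Question 9.3]{E1}.

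\section{Some Questions}

Proposition~\ref{prop:notest} constructs a different Horn class for each monoid. It therefore shows that the hypothesis of Theorem~\ref{th:main} is needed for a single test of all Horn classes, but not that it is needed for the implication itself.

\begin{question}
Is it provable in $\ZFC$ that every monoid-universal variety, or every monoid-universal locally presentable category, is algebraically universal?
\end{question}

By Theorem~\ref{th:main}, a counterexample requires a proper class of almost strongly compact cardinals. By Corollary~\ref{cor:countable}, a variety of countable type can be a counterexample only if the least $\omega_1$-strongly compact cardinal is not supercompact.

The classes in Proposition~\ref{prop:notest} also use infinitary implications when the monoid is infinite. This leaves open whether Theorem~\ref{th:exact} holds for equational axioms.

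\begin{question}
If some monoid tests all varieties, must the almost strongly compact cardinals form a set?
\end{question}

Finally, Proposition~\ref{prop:up} attaches an invariant to each algebraically universal variety of countable type.

\begin{question}
Which cardinals occur as the least uncountable $\kappa$ for which such a variety is $\kappa$-universal?
\end{question}

\end{document}
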